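\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nodd}{\N_{\mathrm{odd}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\NR}{{\mathcal N}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Breathers on necklace graphs of almost every length]{Construction of breather solutions on periodic necklace graphs for almost every edge length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct small-amplitude breather solutions of cubic Klein-Gordon equations on the periodic necklace graph for every ratio of the edge lengths outside a set of Hausdorff dimension zero. Mass and frequency are adapted to the ratio. Earlier constructions were confined to special rational ratios. The main difficulty is that, in general, the spectral gaps containing the temporal harmonics become arbitrarily narrow. We also determine when the harmonics can avoid the spectrum at all. For almost every ratio this forces the mass to be zero.
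\end{abstract}

\maketitle

\section{Introduction}

Periodic metric graphs are simple models of branched periodic media, see \cite{BK}. A standard example is the necklace graph, an infinite chain of rings joined by straight links. Localized standing waves of the nonlinear Schr\"odinger equation on this graph were found by Pelinovsky and Schneider \cite{PS}. This article is concerned with breathers, that is, with real, time-periodic and spatially localized solutions of nonlinear Klein-Gordon equations.

A real solution carries infinitely many temporal harmonics, and each of them may radiate. On the homogeneous line this makes breathers exceptional \cite{Denzler,GGSZ}. Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS} designed periodic coefficients for which the higher odd harmonics fall into spectral gaps, and obtained breathers by a center manifold reduction. Variational constructions are due to Hirsch and Reichel \cite{HR} and to Henninger, Ohrem and Reichel \cite{HOR}.

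On the necklace graph with semicircles of length $\pi$ and links of length $L$, Maier \cite{Maier} constructed small breathers with $L$ an odd multiple of $\pi$, cf.\ Section \ref{sec_disc}. For $L=\pi$, Maier, Reichel and Schneider \cite{MRS} found infinitely many breathers for every nonnegative mass and all power nonlinearities. In all these constructions the distance between the $m$-th harmonic and the spectrum grows with $m$, and it was expected in \cite[Section 6]{Maier} that there are no breathers if $L/\pi$ is irrational.

We show that breathers do exist for all irrational $L/\pi$, with the possible exception of some Liouville numbers. No growth of the gaps is needed, and they may even shrink faster than any power of $m$.

\subsection{Statement of the problem}

Let $L>0$, $P=L+\pi$ and $\beta=L/P$. On the necklace graph we consider
\begin{equation}\label{KG}
\partial_t^2u=\partial_x^2u-\alpha u+\sigma u^3,\qquad \alpha\in\R,\quad\sigma\in\{1,-1\},
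\end{equation}
with Kirchhoff conditions at the vertices. We call $\alpha$ the mass. As in \cite{Maier,MRS}, all functions agree on the two semicircles of each ring, so they can be viewed as functions of $x\in\R$. Put $w=1$ on the links $(nP,nP+L)$ and $w=2$ on the rings $(nP+L,(n+1)P)$, $n\in\Z$. The Kirchhoff conditions then say that $u$ and $w\partial_xu$ are continuous. The negative Laplacian becomes the self-adjoint operator $\A=-w^{-1}\partial_xw\partial_x$ in $L^2(\R,w\,dx)$. Its spectrum is denoted by $\Sigma$.

A \emph{breather of frequency $\omega>0$} is a real solution $u\not\equiv0$ of \eqref{KG} and of the Kirchhoff conditions which is smooth in $(t,x)$ on each closed edge and satisfies
\begin{itemize}
\item $u(t+\pi/\omega,x)=-u(t,x)$ for all $t,x\in\R$,
\item $\sup_t\abs{u(t,x)}=\mathcal O(\abs x^{-l})$ as $\abs x\to\infty$, for every $l\in\N$.
\end{itemize}
Such a solution is not stationary. Its period $2\pi/\omega$ need not be minimal. We put $\lambda_m=m^2\omega^2-\alpha$ and call
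\[
\NR_\omega=\Big\{\alpha\in\R:\ \inf_{m\in\Nodd}\dist(\lambda_m,\Sigma)>0\Big\}
\]
the set of \emph{nonresonant masses}. Finally, let $\abs\theta_\Z=\dist(\theta,\Z)$ and $\delta_q=\abs{q\beta}_\Z$. We use two arithmetic conditions:
\begin{itemize}
\item[(B$_j$)] $\inf_{m\in\Nodd}m\,\delta_{mj}>0$, where $j\in\N$ is given.
\item[(D)] There are $c>0$ and $\gamma_0\in(0,1)$ with $\delta_q\ge c\exp(-q^{\gamma_0})$ for all $q\in\N$.
\end{itemize}
Condition (B$_1$) holds if $L/\pi$ is a quotient of two odd integers, and also if $L/\pi$ is badly approximable. Condition (D) holds if $L/\pi$ is irrational and not a Liouville number. Here we use that the last two properties pass from $L/\pi$ to $\beta$.

\subsection{Our main theorem}

\begin{thm}\label{main}
Let $L>0$ and $\sigma\in\{1,-1\}$.
\begin{itemize}
\item[i)] Let $\omega>0$ and let $(\alpha_-,\alpha_+)$ be a connected component of $\NR_\omega$. For every $\alpha\in(\alpha_-,\alpha_+)$, equation \eqref{KG} has a breather of frequency $\omega$. If $\varepsilon>0$ is small and
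\[
\alpha=\alpha_-+\varepsilon^2\ \text{ for }\sigma=1,\qquad\alpha=\alpha_+-\varepsilon^2\ \text{ for }\sigma=-1,
\]
it can be chosen with $\varepsilon/C\le\norm u_\infty\le C\varepsilon$, where $C$ does not depend on $\varepsilon$. For rational $L/\pi$ these breathers decay exponentially.
\item[ii)] Assume {\rm(D)} and let $\alpha=0$. For infinitely many $j\in\N$, equation \eqref{KG} has a breather of frequency $j\pi/P$ with
\[
j\delta_j/C\le\norm u_\infty^2\le Cj\delta_j,
\]
where $C$ does not depend on $j$. Unless $\beta$ is badly approximable, these $j$ can be chosen such that $j\delta_j\to0$.
\item[iii)] Assume that {\rm(D)} holds or that {\rm(B$_j$)} holds for some $j$. Then for every $\varepsilon>0$ there is a mass $\alpha$ for which \eqref{KG} has a breather with $\norm u_\infty<\varepsilon$.
\end{itemize}
\end{thm}

The second theorem tells us when part i) applies.

\begin{thm}\label{class}
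\begin{itemize}
\item[i)] If $\omega=j\pi/P$ with $j\in\N$ and {\rm(B$_j$)} holds, then $\NR_\omega$ is open, contains $0$, and has bounded components. If moreover $L/\pi$ is irrational, then $\NR_\omega$ is a single interval.
\item[ii)] For all other $\omega>0$ the set $\NR_\omega$ is empty. For these $\omega$ and any $\alpha\in\R$, infinitely many $\lambda_m$, $m\in\Nodd$, belong to $\Sigma$, unless $\alpha=0$, $\omega P/\pi\in\N$ and $L/\pi$ is irrational.
\end{itemize}
\end{thm}

\begin{rem}
The lengths not covered by Theorem \ref{main} iii) form a set of Hausdorff dimension zero, since the Liouville numbers do \cite{Bugeaud}. Every rational $L$ is covered, because $\pi$ is not a Liouville number \cite{Mahler}. By Theorem \ref{class}, we reach every length for which some choice of $\alpha$ and $\omega$ keeps all but finitely many odd harmonics out of the spectrum, except for Liouville numbers violating {\rm(D)}.
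\end{rem}

\begin{rem}
The lengths satisfying some {\rm(B$_j$)} form a set of Hausdorff dimension one, by Jarn\'ik's theorem on badly approximable numbers \cite{Bugeaud}. For them we obtain breathers for both signs $\sigma$ and all small masses, in particular positive ones. This set has measure zero by Lemma \ref{odd}. Hence, for almost every $L$, the mass $\alpha=0$ is the only one that avoids infinitely many resonances, and even then $\inf_m\dist(\lambda_m,\Sigma)=0$.
\end{rem}

\subsection{Outline of the proof}

The $q$-th spectral gap of $\A$ contains the point $(q\pi/P)^2$ and has length of order $q\delta_q$. For $\omega=j\pi/P$ and $\alpha=0$ the $m$-th harmonic therefore lies in a gap, which may be extremely narrow. The key observation is that the Green's function at this harmonic is of size $1/(mj)$ \emph{regardless of the width of the gap}. The small divisor $\delta_{mj}$ only affects its rate of decay. The resolvent thus gains a time derivative in $L^\infty$ and loses regularity only in $L^2$. In a cubic term, the factor of highest frequency can always be measured in $L^\infty$. This produces a ball in a Gevrey-type space which is invariant under a normalized fixed point map. We maximize a dual functional over this ball and show that the constraint creates no Lagrange multiplier.

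Dual functionals for wave equations go back to \cite{BCN}; see \cite{EW,MS} for unbounded domains. Restricting a variational problem to a convex set that is invariant under an associated map is also a known device, see for instance \cite{Moameni}. Conditions like (B$_j$) appear in the work of Bambusi \cite{Bambusi} on bounded intervals, and the role of continued fractions for the gaps of periodic graphs is studied in \cite{ET}. Narrow gaps that couple all odd harmonics, as in Theorem \ref{main} ii), were investigated by means of coupled mode equations in \cite{PSW}.

Section \ref{sec_four} reduces the existence problem to a hypothesis on the Green's functions. Section \ref{sec_spec} contains the spectral analysis and the proof of Theorem \ref{class}. In Section \ref{sec_ex} we construct breathers under the hypothesis, which is verified in Section \ref{sec_proof}. Section \ref{sec_disc} discusses the cases left open. Two appendices collect facts from Floquet theory and Diophantine approximation.

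Throughout, $c$ and $C$ are positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Fourier series formulation}\label{sec_four}

We look for solutions of the form
\begin{equation}\label{ansatz}
u(t,x)=\sum_{m\in\Z_{\mathrm{odd}}}u_m(x)e^{im\omega t},\qquad u_{-m}=u_m\in\R.
\end{equation}
The product of three such functions has the same form, and \eqref{KG} turns into
\begin{equation}\label{system}
(\A-\lambda_m)u_m=\sigma(u^3)_m,\qquad m\in\Nodd.
\end{equation}
For $\lambda\in\R\setminus\Sigma$ let $G_\lambda(x,y)$ be the kernel of $(\A-\lambda)^{-1}$ with respect to $w(y)\,dy$. It is real and symmetric. In the following hypothesis, $d$ measures the distance from $\lambda_1$ to the spectrum and $\ell$ is the width of the expected breather.

\begin{hyp}\label{H}
Let $C_0\ge1$, $\gamma_1\in(0,1)$ and $m_*\in[1,\infty]$. No $\lambda_m$, $m\in\Nodd$, belongs to $\Sigma$, and there are positive numbers $d$, $\ell$ and $r_m$, $m\in\Nodd$, such that
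\begin{itemize}
\item[(H1)] $\displaystyle\abs{G_{\lambda_m}(x,y)}\le\frac{C_0}{m\,d\,\ell}\,e^{-r_m\abs{x-y}/\ell}$ for all $m\in\Nodd$ and $x,y\in\R$,
\item[(H2)] there is $\lambda\in\Sigma$ with $0<\sigma(\lambda-\lambda_1)\le C_0d$,
\item[(H3)] $r_m\ge1/(C_0m)$ and $\sum_{m'\in\Nodd,\,m'\le m}r_{m'}^{-3/4}\le C_0m$ for all odd $m\le m_*$,
\item[(H4)] $r_m\ge C_0^{-1}\exp(-m^{\gamma_1})$ for all odd $m>m_*$.
\end{itemize}
\end{hyp}

\begin{prop}\label{exist}
There are $m_0$ and $C$, depending only on $C_0$ and $\gamma_1$, with the following property. If Hypothesis \ref{H} holds with $m_*\ge m_0$, then \eqref{KG} has a breather of frequency $\omega$ with $\sqrt d/C\le\norm u_\infty\le C\sqrt d$. If $\inf_mr_m>0$, this breather decays exponentially.
\end{prop}

\section{Spectral situation}\label{sec_spec}

Unless indicated otherwise, constants in this section depend only on $L$.

\subsection{Trace of the monodromy matrix and the spectral gaps}

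Let $\lambda=k^2$ with $k>0$. In the continuous coordinates $(u,wu'/k)$, the equation $\A u=\lambda u$ has the monodromy matrix
\begin{equation}\label{mono}
M(\lambda)=\begin{pmatrix}\cos k\pi&\frac12\sin k\pi\\-2\sin k\pi&\cos k\pi\end{pmatrix}
\begin{pmatrix}\cos kL&\sin kL\\-\sin kL&\cos kL\end{pmatrix}.
\end{equation}
Its trace is, as in \cite{Maier},
\begin{equation}\label{trace}
\Delta(\lambda)=\tfrac14\big(9\cos kP-\cos k(L-\pi)\big).
\end{equation}
This formula extends analytically to $\lambda\le0$, and $\Sigma=\{\lambda\in\R:\abs{\Delta(\lambda)}\le2\}$, cf.\ Appendix \ref{app_fl}.

\begin{lem}\label{gaps}
We have $\R\setminus\Sigma=(-\infty,0)\cup\bigcup_{q\in\N}J_q$, where
\[
J_q=\Big(\frac{(q\pi-2s_q^-)^2}{P^2},\frac{(q\pi+2s_q^+)^2}{P^2}\Big),\qquad \frac{\delta_q}2\le s_q^\pm\le\min\big\{\pi\delta_q,\arcsin\tfrac13\big\}.
\]
Moreover, $3\sin s_q^\pm\le\pi\delta_q+\abs{2\beta-1}s_q^\pm$, and for $\lambda\in J_q$
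\begin{equation}\label{disc}
\Delta(\lambda)^2-4\asymp q^{-2}\abs{J_q}\dist(\lambda,\Sigma).
\end{equation}
\end{lem}

\begin{proof}
For $\lambda<0$ we have $\Delta(\lambda)\ge2\cosh(P\sqrt{-\lambda})>2$. Every $k\ge0$ can be written as $k=(q\pi+2s)/P$ with $q\in\N_0$ and $\abs s\le\pi/4$. Since $L-\pi=(2\beta-1)P$, formula \eqref{trace} becomes
\[
(-1)^q\Delta=\tfrac14\big(9\cos2s-\cos(2\pi\delta_q+2bs)\big),
\]
where $b=\pm(2\beta-1)$, with a sign depending on $q$. Thus $(-1)^q\Delta\ge-\frac14$ and
\[
(-1)^q\Delta-2=\tfrac12F_+(s)F_-(s),\qquad F_\pm(s)=\sin(\pi\delta_q+bs)\mp3\sin s.
\]
As $\abs b<1$, we have $1\le\mp F_\pm'\le4$ on $[-\pi/4,\pi/4]$. Also $F_\pm(0)=\sin\pi\delta_q\ge0$ and $F_\pm(\pm\pi/4)<0$. Hence $F_\pm$ has exactly one zero $\pm s_q^\pm$ in this interval, and
\[
\tfrac14\sin\pi\delta_q\le s_q^\pm\le\sin\pi\delta_q,\qquad3\sin s_q^\pm=\sin(\pi\delta_q\pm bs_q^\pm).
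\]
This gives the bounds on $s_q^\pm$, and it shows that $\abs\Delta>2$ precisely for $-s_q^-<s<s_q^+$. For $q=0$ there is no such $s$. Inside the gap, $\abs\Delta\le\frac52$ and $\abs\Delta-2\asymp(s_q^+-s)(s+s_q^-)$. The two factors are comparable to $q^{-1}$ times the distances from $\lambda$ to the two ends of $J_q$. This proves \eqref{disc}.
\end{proof}

We record two consequences:
\begin{gather}
\text{both ends of $J_q$ have distance $\asymp q\delta_q\asymp\abs{J_q}$ from $(q\pi/P)^2$,}\label{ends}\\
\abs{P\sqrt\lambda/\pi-q}<\tfrac2\pi\arcsin\tfrac13<0.22\quad\text{for }\lambda\in J_q.\label{narrow}
\end{gather}

\subsection{The Green's function}

\begin{lem}\label{green}
Let $\rho=\dist(\lambda,\Sigma)$. If $\lambda\in J_q$, then
\[
\abs{G_\lambda(x,y)}\le\frac Cq\sqrt{\frac{\abs{J_q}}\rho}\;\exp\Big(-\frac cq\sqrt{\rho\abs{J_q}}\,\abs{x-y}\Big).
\]
If $-\Lambda\le\lambda<0$, then $\abs{G_\lambda(x,y)}\le C_\Lambda\rho^{-1/2}e^{-\sqrt\rho\abs{x-y}}$.
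\end{lem}

\begin{proof}
We apply estimate \eqref{floq} from Appendix \ref{app_fl}. Let $\lambda=k^2\in J_q$ and $k=(q\pi+2s)/P$, so that $\abs s\le\pi\delta_q$ and $k\asymp q$. The fundamental matrix has norm at most $2$ on $[0,P]$. The exponent $\nu$, defined by $\abs\Delta=2\cosh\nu P$, is bounded, and \eqref{disc} gives
\[
\nu\asymp\sqrt{\Delta^2-4}\asymp q^{-1}\sqrt{\rho\abs{J_q}}.
\]
From $kL=\beta(q\pi+2s)$ and $k\pi=(1-\beta)(q\pi+2s)$ we get $\abs{\sin kL}+\abs{\sin k\pi}\le C\delta_q$. By \eqref{mono}, the matrix $M$ is therefore a multiple of the identity up to an error $\mathcal O(\delta_q)$. Hence $\norm{M-\frac\Delta2I}\le C\delta_q\le C\abs{J_q}/q$, and the first claim follows.

For $-\Lambda\le\lambda<0$ we use the coordinates $(u,wu')$. The fundamental matrix on $[0,P]$ and the exponent $\nu$ are bounded in terms of $\Lambda$. The inequality $\Delta\ge2\cosh P\sqrt\rho$ yields $\nu\ge\sqrt\rho$ and $\sqrt{\Delta^2-4}\ge2P\sqrt\rho$.
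\end{proof}

\subsection{Choice of the breather frequency}

\begin{proof}[Proof of Theorem \ref{class}]
We start with ii). Suppose that only finitely many $\lambda_m$, $m\in\Nodd$, lie in $\Sigma$, and put $j=\omega P/\pi$. Then $P\sqrt{\lambda_m}/\pi=mj+o(1)$, so \eqref{narrow} gives $\cos2\pi mj\ge c>0$ for all large odd $m$. The Ces\`aro mean of $\cos2\pi mj$ over the odd $m$ is $0$ if $2j\notin\Z$ and $-1$ if $j\in\frac12+\Z$. Hence $j\in\N$, and $\lambda_m\in J_{mj}$ for all large odd $m$.

For these $m$ we have $\delta_{mj}>0$, and \eqref{ends} gives $\abs\alpha\le Cmj\delta_{mj}$. In fact $\delta_{mj}>0$ for all odd $m$, since a zero would be inherited by the odd multiples of $m$. Thus (B$_j$) holds if $\alpha\ne0$ or if $\beta$ is rational. It also holds if $\alpha\in\NR_\omega$, because then $\abs{J_{mj}}$ is bounded below for large $m$. This proves ii).

We turn to i). Let $\mathcal R$ be the closure of $\bigcup_{m\in\Nodd}(m^2\omega^2-\Sigma)$. Then
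\begin{equation}\label{R}
\inf_{m\in\Nodd}\dist(\lambda_m,\Sigma)=\dist(\alpha,\mathcal R),
\end{equation}
so $\NR_\omega=\R\setminus\mathcal R$ is open. It contains $0$ by (B$_j$) and \eqref{ends}. As $\alpha$ runs through a component, each $\lambda_m$ stays in one gap, and this gap is bounded if $m$ is large. Hence the components are bounded.

Finally, let $\beta$ be irrational and $\alpha\in\NR_\omega$. By Lemma \ref{odd} there are infinitely many odd $m$ with $m\delta_{mj}<\frac12$. Since $\abs{2\beta-1}<1$, Lemma \ref{gaps} shows that $s_{mj}^\pm\le\pi\delta_{mj}/2<\pi/(4m)$ for the large ones among them. Letting $m\to\infty$ in the relation $\lambda_m\in J_{mj}$, we obtain $\abs\alpha\le j\pi^2/P^2$. For \emph{every} odd $m$, and with $q=mj$, it follows that $P^2\lambda_m/\pi^2\in[q^2-q,q^2+q]$. By \eqref{narrow}, the only gap that can contain $\lambda_m$ is $J_q$. So $m^2\omega^2$ and $m^2\omega^2-\alpha$ lie in the same gap for all odd $m$. The distance to $\Sigma$ is concave on each gap, and therefore the segment from $0$ to $\alpha$ lies in $\NR_\omega$.
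\end{proof}

\section{Analysis of the nonlinear system}\label{sec_ex}

This section proves Proposition \ref{exist}. In Subsections \ref{sub_ball}--\ref{sub_max} all constants depend only on $C_0$ and $\gamma_1$. We use the measure $d\mu=\ell^{-1}w\,dx$ in space and the normalized measure on one period in time. The symbols $\norm\cdot_p$ and $\langle\cdot,\cdot\rangle$ refer to $\mu$ or to the product measure. Note that $\norm{v_m}_p\le\norm v_p$.

Put $r_{-m}=r_m$, $K_m=\sigma d(\A-\lambda_m)^{-1}$ and $(Kv)_m=K_mv_m$. If $u=K(u^3)$, then $\sqrt d\,u$ solves \eqref{system}. By (H1), the kernel of $K_m$ with respect to $\mu$ is bounded by $C_0\abs m^{-1}e^{-r_m\abs{x-y}/\ell}$. Young's inequality gives
\begin{equation}\label{young}
\norm{K_mf}_p\le C\abs m^{-1}r_m^{-(1+1/p-1/p_0)}\norm f_{p_0},\qquad1\le p_0\le p\le\infty.
\end{equation}

\subsection{An estimate without loss of regularity}\label{sub_ball}

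Let $\gamma=(1+\gamma_1)/2$. For an integer $N\ge3$, to be fixed later, put $\varphi(m)=(\abs m/N)^\gamma$. Let $X$ be the space of functions of the form \eqref{ansatz} with finite norm
\[
\norm u=\sum_{m\in\Z_{\mathrm{odd}}}\Big(e^{\varphi(m)}\norm{u_m}_\infty+e^{\gamma\varphi(m)}\norm{u_m}_2\Big).
\]
The $L^2$-part carries the weaker weight. We have $\norm u_p\le\norm u$ for $2\le p\le\infty$.

\begin{lem}\label{tame}
There is a constant $C_1$, independent of $N$, and for every $N$ there is $m_0\ge N$, such that for $m_*\ge m_0$ and $f,g,h\in X$
\begin{gather}
\sum_me^{\varphi(m)}\norm{(fgh)_m}_1\le3\norm f\norm g\norm h,\label{L1}\\
\norm{K(fgh)}\le C_1\log N\,\norm{fgh}_{4/3}+C_1N^{-1/2}\norm f\norm g\norm h.\label{key}
\end{gather}
\end{lem}

\begin{proof}
If $a_1\ge a_2,a_3>0$, concavity gives
\[
(a_1+a_2+a_3)^\gamma\le a_1^\gamma+\gamma a_1^{\gamma-1}(a_2+a_3)\le a_1^\gamma+\gamma a_2^\gamma+\gamma a_3^\gamma.
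\]
Thus $\varphi(m_1+m_2+m_3)\le\varphi(m_1)+\gamma\varphi(m_2)+\gamma\varphi(m_3)$ whenever $\abs{m_1}\ge\abs{m_2},\abs{m_3}$. In each product $f_{m_1}g_{m_2}h_{m_3}$ we estimate a factor of largest $\abs{m_i}$ in $L^\infty$ and the other two in $L^2$. This yields \eqref{L1}.

Let $v=fgh$. For $\abs m\le N$ the weights are at most $e$. By \eqref{young} with $p_0=4/3$, these modes contribute to $\norm{Kv}$ at most
\[
C\norm v_{4/3}\sum_{\abs m\le N}\frac{r_m^{-1/4}+r_m^{-3/4}}{\abs m}\le C\norm v_{4/3}\sum_{\abs m\le N}\frac{1+r_m^{-3/4}}{\abs m}\le C\log N\,\norm v_{4/3}.
\]
The last step uses (H3) and summation by parts. For $\abs m>N$ we use \eqref{young} with $p_0=1$:
\[
e^{\varphi(m)}\norm{K_mv_m}_\infty+e^{\gamma\varphi(m)}\norm{K_mv_m}_2\le C\,\frac{1+r_m^{-1/2}e^{-(1-\gamma)\varphi(m)}}{\abs m}\,e^{\varphi(m)}\norm{v_m}_1.
\]
For $N<\abs m\le m_*$ the fraction is at most $CN^{-1/2}$ by (H3). Since $\gamma>\gamma_1$, we can choose $m_0\ge N$ such that $m^{\gamma_1}\le(1-\gamma)\varphi(m)$ for all $m\ge m_0$. By (H4), the fraction is then at most $C/N$ for $\abs m>m_*$. Summing over $m$ and using \eqref{L1} proves \eqref{key}.
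\end{proof}

\subsection{The dual functional}

For $u\in X$ let
\[
Q(u)=\langle u^3,K(u^3)\rangle=\sum_m\langle(u^3)_m,K_m(u^3)_m\rangle.
\]

\begin{lem}\label{test}
There are constants $c_1,C_2>0$, independent of $N$, and a function $u_*\in X$ with $\norm{u_*}_4=1$, $\norm{u_*}\le C_2$ and $Q(u_*)\ge2c_1$.
\end{lem}

\begin{proof}
By (H2), the spectrum of $K_1$ contains a point $\ge1/C_0$. Choose $f_0$ with $\norm{f_0}_2=1$ and $\langle f_0,K_1f_0\rangle\ge3/(4C_0)$. For $R>0$ let $\chi_z$ be the indicator function of $[z,z+R\ell]$. Then
\[
\frac1{R\ell}\int_\R\chi_z(x)\chi_z(y)\,dz=\Big(1-\frac{\abs{x-y}}{R\ell}\Big)_+.
\]
Since $r_1\ge1/C_0$, Schur's test gives
\[
\frac1{R\ell}\int_\R\langle\chi_zf_0,K_1\chi_zf_0\rangle\,dz\ge\frac3{4C_0}-\frac CR,\qquad\text{while}\qquad\frac1{R\ell}\int_\R\norm{\chi_zf_0}_2^2\,dz=1.
\]
Fix $R=R(C_0)$ large. Then for some $z$ the compact self-adjoint operator $\chi_zK_1\chi_z$ has an eigenvalue $\ge1/(2C_0)$. Let $f$ be a real eigenfunction with $\norm f_2=1$. Its support has measure at most $2R$, so $\norm f_1^2\le2R$. The kernel bound gives
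\[
\norm f_\infty\le2C_0^2\norm f_1\le C,\qquad\abs{\langle f,K_mf\rangle}\le2C_0R\quad\text{for all }m.
\]
Hence the real cube root $\phi=f^{1/3}$ satisfies $\norm\phi_2+\norm\phi_\infty\le C$ and $\norm\phi_4\asymp1$.

Let $0<\eta<\frac12$. A suitable Fej\'er mean $h$ of $(\cos\tau)^{1/3}$ is an even trigonometric polynomial with only odd harmonics such that $\abs{h(\tau)^3-\cos\tau}\le\eta$ for all $\tau$. The function $u_0=h(\omega t)\phi(x)$ satisfies
\[
Q(u_0)=\sum_m\big((h^3)_m\big)^2\langle f,K_mf\rangle\ge\frac{(\frac12-\eta)^2}{C_0}-2C_0R\,\eta^2\ge\frac1{8C_0}
\]
for a small $\eta=\eta(C_0)$. The polynomial $h$ depends only on $C_0$, and $\varphi(m)\le\abs m$. So $u_*=u_0/\norm{u_0}_4$ has the required properties.
\end{proof}

We now fix the parameters. Put $B=2C_1c_1^{-1}\log N$ and choose $N$ so large that $B\ge C_2$ and $C_1N^{-1/2}B^2\le c_1/2$. This determines $m_0$ through Lemma \ref{tame}. The set
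\[
\mathcal M=\{u\in X:\ \norm u\le B,\ \norm u_4=1\}
\]
contains $u_*$, and \eqref{key} shows that
\begin{equation}\label{inv}
\norm{K(u^3)}\le c_1B\qquad\text{for all }u\in\mathcal M.
\end{equation}
In particular, $S=\sup_{\mathcal M}Q$ satisfies $2c_1\le S\le c_1B$.

\subsection{Existence of a solution}\label{sub_max}

Let $u^{(n)}\in\mathcal M$ be a sequence with $c_1\le Q_n:=Q(u^{(n)})\to S$, and put
\[
U^{(n)}=Q_n^{-1}K\big((u^{(n)})^3\big),\qquad z^{(n)}=U^{(n)}-u^{(n)}.
\]
By \eqref{inv} we have $\norm{U^{(n)}}\le B$.

\begin{lem}\label{ps}
We have $\norm{z^{(n)}}_4\to0$.
\end{lem}

\begin{proof}
We omit the index $n$ on $u$, $U$ and $z$. All $\mathcal O$-terms are uniform in $n$. By the definition of $Q_n$ we have $\langle u^3,z\rangle=0$. For $s\in[0,1]$, convexity gives $\norm{u+sz}\le B$, and H\"older's inequality gives $\norm{u+sz}_4\ge\langle u^3,u+sz\rangle=1$. Therefore $(u+sz)/\norm{u+sz}_4\in\mathcal M$, and so
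\begin{equation}\label{compare}
Q(u+sz)\le S\norm{u+sz}_4^6.
\end{equation}
If $v$ and $v'$ are products of three factors from $\{u,z\}$, then \eqref{key} implies
\begin{equation}\label{pair}
\abs{\langle v',Kv\rangle}=\abs{\langle v,Kv'\rangle}\le\norm v_{4/3}\norm{Kv'}_4\le C\norm v_{4/3}.
\end{equation}

We first expand to first order in $s$. Since $K(u^3)=Q_n(u+z)$ and $\langle u^3,z\rangle=0$,
\[
Q(u+sz)=Q_n+6sQ_n\norm{uz}_2^2+\mathcal O(s^2),\qquad\norm{u+sz}_4^6=1+\mathcal O(s^2).
\]
Inserting this into \eqref{compare} gives $\limsup_n\norm{uz}_2^2\le Cs$ for every $s\in(0,1]$. Hence $\norm{uz}_2\to0$.

By H\"older's inequality, $u^2z$ and $uz^2$ now tend to zero in $L^{4/3}$, and $uz^3$ tends to zero in $L^1$. For fixed $s$ and $n\to\infty$, we obtain from \eqref{pair}
\begin{align*}
Q(u+sz)&=Q_n+2s^3Q_n\norm z_4^4+s^6Q(z)+o(1),\\
\norm{u+sz}_4^4&=1+s^4\norm z_4^4+o(1).
\end{align*}
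Then \eqref{compare} gives $2s^3S\limsup_n\norm z_4^4\le Cs^4$, and we let $s\to0$.
\end{proof}

By Lemma \ref{ps}, $\norm{U^{(n)}}_4\to1$. Since $\norm{U^{(n)}}_4^4\le B^2\norm{U^{(n)}}_\infty^2$, we have $\norm{U^{(n)}}_\infty>1/(2B)$ for large $n$. For fixed $m$, both $U_m^{(n)}$ and $\A U_m^{(n)}$ are bounded in $L^\infty$ uniformly in $n$, and hence so is $\partial_xU_m^{(n)}$. The weights in the norm make $\sum_{\abs m>m'}\norm{U_m^{(n)}}_\infty$ uniformly small for large $m'$. Thus the functions $U^{(n)}$ are uniformly equicontinuous.

After translating in $x$ by multiples of $P$ and passing to a subsequence, $U^{(n)}$ converges locally uniformly to a function $U$ with $\norm U_\infty\ge1/(2B)$. Fatou's lemma gives $\norm U\le B$. By Lemma \ref{ps}, $u^{(n)}\to U$ in $L^4_{\mathrm{loc}}$, and $\abs{u^{(n)}}\le B$. The kernel of each $K_m$ is bounded and decays exponentially. We may therefore pass to the limit in the definition of $U_m^{(n)}$ and obtain $SU=K(U^3)$. Consequently,
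\[
u=\sqrt{d/S}\;U\in X
\]
solves \eqref{system}, and $\norm u_\infty\asymp\sqrt d$.

\subsection{Regularity and decay}

From here on, constants may depend on all the data. Each $u_m$ lies in the domain of $\A$, so it satisfies the Kirchhoff conditions. Since $u\in X$, the norms $\norm{u_m}_\infty$ and $\norm{(u^3)_m}_\infty$ decay faster than any power of $\abs m$. By \eqref{system}, the same holds for $u_m''$ and $u_m'$ on the edges. So all time derivatives of $u$, $\partial_xu$ and $\partial_x^2u$ are continuous on each closed edge, and $u$ is a classical solution. Differentiating \eqref{KG} shows that $u$ is smooth on each closed edge.

The function $g=\sum_m\abs{u_m}$ belongs to $L^2\cap L^\infty$. It tends to zero at infinity, because each $u_m\in H^1(\R)$ does and the series converges uniformly. We have $\abs u\le g$ and $\sum_m\abs{(u^3)_m}\le g^3$, and (H1) gives
\begin{equation}\label{conv}
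g(x)\le C\sum_m\int_\R e^{-r_m\abs{x-y}/\ell}\abs{(u^3)_m(y)}\,dy.
\end{equation}
Let $p(R)=\sup_{\abs x\ge R}g(x)$. We split the integral at $\abs y=R$ and use \eqref{L1} for the inner part. This yields
\[
p(2R)\le Cp(R)\int_{\abs y\ge R}g^2\,dy+C\sup_me^{-r_mR/\ell-\varphi(m)}.
\]
By (H3) and (H4), $r_m^{-l}e^{-\varphi(m)}$ is bounded in $m$ for every $l\in\N$. The supremum is therefore $\mathcal O(R^{-l})$. Thus $p(2R)\le2^{-l-1}p(R)+C_lR^{-l}$ for large $R$, and iteration gives $p(R)=\mathcal O(R^{-l})$.

Finally, suppose that $\inf_mr_m/\ell=2\kappa>0$. Then \eqref{conv} gives $g\le Ce^{-2\kappa\abs\cdot}*g^3$. With $W_n(x)=e^{\kappa\min\{\abs x,n\}}$ we obtain
\[
\norm{W_ng}_\infty\le C_R+Cp(R)^2\norm{W_ng}_\infty,
\]
where $C$ is independent of $R$ and $n$, and $C_R$ is independent of $n$. Taking $R$ large and letting $n\to\infty$ shows that $g(x)=\mathcal O(e^{-\kappa\abs x})$. This completes the proof of Proposition \ref{exist}. \qed

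\section{Proof of the main theorem}\label{sec_proof}

\subsection{Nonresonant masses}

By Theorem \ref{class}, $\omega=j\pi/P$ for some $j\in\N$, the interval $(\alpha_-,\alpha_+)$ is bounded, and $m\delta_{mj}\ge c_*>0$ for all odd $m$. For $\alpha\in(\alpha_-,\alpha_+)$ put $\varepsilon^2=\min\{\alpha-\alpha_-,\alpha_+-\alpha\}$. By \eqref{R} we have $\rho_m:=\dist(\lambda_m,\Sigma)\ge\varepsilon^2$. We claim that
\begin{equation}\label{unif}
\abs{G_{\lambda_m}(x,y)}\le\frac C{m\varepsilon}\,e^{-c\varepsilon\delta_{mj}\abs{x-y}},\qquad m\in\Nodd,
\end{equation}
with constants independent of $\alpha$ and $m$.

By \eqref{narrow} there is $m_1$, independent of $\alpha$, such that $\lambda_m\in J_{mj}$ for all odd $m\ge m_1$. For these $m$, \eqref{ends} gives
\[
\abs{J_{mj}}\le C(\rho_m+\abs\alpha)\le C\rho_m/\varepsilon^2,
\]
and \eqref{unif} follows from Lemma \ref{green}. Each of the finitely many remaining $\lambda_m$ stays in a bounded part of one fixed gap. For them, Lemma \ref{green} gives the bound $C\varepsilon^{-1}e^{-c\varepsilon\abs{x-y}}$. This proves \eqref{unif}.

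For odd $n$, a breather of frequency $n\omega$ is also a breather of frequency $\omega$. We check Hypothesis \ref{H} for the frequency $n\omega$, whose harmonics are the numbers $\lambda_{mn}$. We take
\[
d=\varepsilon^2,\qquad\ell=n/\varepsilon,\qquad r_m=c\,n\,\delta_{mnj},\qquad m_*=\infty,\qquad\gamma_1=\tfrac12.
\]
Then (H1) is \eqref{unif}, and (H4) is void. The number $\theta=nj\beta$ satisfies $m\abs{m\theta}_\Z\ge c_*/n$ for all odd $m$. This gives the first part of (H3), and Lemma \ref{count} with $a=c_*/n$ gives the second. So far $C_0$ is independent of $\alpha$ and $n$. It remains to choose $n$ such that (H2) holds.

For a general $\alpha\in(\alpha_-,\alpha_+)$ we take $n$ with $\lambda_n>0$. There is spectrum on both sides of $\lambda_n$, so (H2) holds after enlarging $C_0$ in dependence on $\alpha$.

Now let $\sigma=1$ and $\alpha=\alpha_-+\varepsilon^2$ with small $\varepsilon$. Since $\alpha_-\in\mathcal R$, there are an odd $n$ and $\lambda\in\Sigma$ with $\abs{n^2\omega^2-\lambda-\alpha_-}<\varepsilon^2$. Then $0<\lambda-\lambda_n<2\varepsilon^2$, which is (H2) with a constant independent of $\varepsilon$. The case $\sigma=-1$, $\alpha=\alpha_+-\varepsilon^2$ is the same.

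Proposition \ref{exist} now yields the breathers and the amplitude bounds. If $\beta$ is rational, the positive numbers $\delta_{mnj}$ take only finitely many values, so $\inf_mr_m>0$. This proves Theorem \ref{main} i).

\subsection{Zero mass}

Condition (D) implies that $\beta$ is irrational. We choose $A\ge1$ and an infinite set of integers $j$ with $\delta_j\le j^{-A}$, as follows.
\begin{itemize}
\item If $\beta$ is not a Liouville number, then $\delta_q\ge cq^{-\tau}$ for some $\tau>0$. We take $A=1$ and use Dirichlet's theorem. If $\beta$ is not badly approximable, we can arrange that $j\delta_j\to0$.
\item If $\beta$ is a Liouville number, we take $A>1$ with $\gamma_0(1+1/A)<1$. Then $j\delta_j\to0$ holds automatically.
\end{itemize}
Let $\alpha=0$ and $\omega=j\pi/P$. By \eqref{ends}, $\lambda_m\in J_{mj}$ and $\dist(\lambda_m,\Sigma)\asymp\abs{J_{mj}}\asymp mj\delta_{mj}$. Lemma \ref{green} gives
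\[
\abs{G_{\lambda_m}(x,y)}\le\frac C{mj}\,e^{-c\delta_{mj}\abs{x-y}}.
\]
This is (H1) for
\[
d=j\delta_j,\qquad\ell=1/\delta_j,\qquad r_m=c\,\delta_{mj}/\delta_j.
\]
Condition (H2) follows from \eqref{ends} for both signs $\sigma$. Put $m_*=1/(2\delta_j)$. For $m\le m_*$ we have $\delta_{mj}=m\delta_j$, so $r_m=cm$ and (H3) holds. For $m>m_*$ we have $j\le\delta_j^{-1/A}<(2m)^{1/A}$, and hence $mj<(2m)^{1+1/A}$. In the two cases above we obtain, respectively,
\[
r_m\ge c\,\delta_{mj}\ge c\,(2m)^{-2\tau},\qquad r_m\ge c\,\delta_{mj}\ge c\exp\big(-(2m)^{\gamma_0(1+1/A)}\big).
\]
Either bound implies (H4) with some $\gamma_1<1$. The constants $C_0$ and $\gamma_1$ do not depend on $j$, whereas $m_*\to\infty$ as $j\to\infty$. So Proposition \ref{exist} applies to all large $j$ in our set. This proves Theorem \ref{main} ii).

For iii), suppose first that (B$_j$) holds for some $j$. Then $\NR_{j\pi/P}$ is nonempty by Theorem \ref{class}, and part i) applies. Otherwise (D) holds and $\beta$ is not badly approximable, so part ii) applies with $j\delta_j\to0$. \qed

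\section{Discussion}\label{sec_disc}

The theorem in the arXiv version of \cite{Maier} concerns $\sigma=1$, $L=l\pi$, $\omega=k/2$ and $\alpha=\omega^2+\varepsilon^2$, with odd $k$ and $l$. In our notation $j=k(l+1)/2$. At $\varepsilon=0$ we have
\[
P\sqrt{\lambda_m}/\pi=jm-jt_m,\qquad t_m=m-\sqrt{m^2-1}.
\]
If $k=l=1$, then $s_m^\pm=\arcsin\frac13$ for all odd $m$, and $t_m<0.18<\frac2\pi\arcsin\frac13$ for $m\ge3$. So $\frac14$ is the left end of a component of $\NR_{1/2}$, and Theorem \ref{main} i) contains this case. For the other pairs $(k,l)$ we have $j\ge2$ and $jt_3>\frac14$. Since $t_m\to0$ and $t_{m+2}>t_m/2$ for $m\ge3$, some $jt_m$ with odd $m\ge3$ lies in $(\frac14,\frac12)$. By \eqref{narrow} this harmonic lies inside a band. The gap condition used in \cite{Maier} is therefore available only for $k=l=1$.

For irrational $L/\pi$, Theorem \ref{class} gives $\alpha_-<0<\alpha_+$ whenever $\NR_\omega$ is nonempty. Thus the small breathers of Theorem \ref{main} i) occur at positive mass for $\sigma=-1$ and at negative mass for $\sigma=1$. At positive mass and $\sigma=1$ we obtain breathers, but not a family that shrinks to zero.

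We do not decide the existence of breathers in the following cases:
\begin{itemize}
\item[a)] $L/\pi$ is a reduced fraction with an even numerator or denominator,
\item[b)] $\alpha\ne0$ is resonant for every $\omega$, as happens when (B$_j$) fails for all $j$,
\item[c)] $L/\pi$ is a Liouville number for which (D) and all (B$_j$) fail.
\end{itemize}
If all (B$_j$) fail and either a) holds or $\alpha\neq0$, then by Theorem \ref{class} every frequency has infinitely many harmonics $\lambda_m\in\Sigma$. For each of them, testing \eqref{system} with a bounded solution of $\A\psi=\lambda_m\psi$ shows that a breather must satisfy $\int(u^3)_m\psi\,w\,dx=0$. These infinitely many constraints suggest that no breathers exist in this situation, but we have no proof.

\appendix

\section{Floquet theory}\label{app_fl}

We refer to \cite{BES} for periodic Sturm-Liouville operators. Let $\lambda\in\R$ and fix a normalization constant $k>0$. Let $\Phi(x)$ be the fundamental matrix of $\A u=\lambda u$ in the coordinates $(u,wu'/k)$, with $\Phi(0)=I$. Put $M=\Phi(P)$ and $\Delta=\operatorname{tr}M$. Then $\det\Phi=1$ and $\Phi(x+P)=\Phi(x)M$, and $\lambda\in\Sigma$ if and only if $\abs\Delta\le2$.

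Let $\abs\Delta=2\cosh\nu P$ with $\nu>0$. The eigenvalues of $M$ are $\zeta^{\pm1}$ with $\abs\zeta=e^{-\nu P}$, and the spectral projection belonging to $\zeta$ is
\[
\Pi=\frac12I+\frac{M-\frac\Delta2I}{\zeta-\zeta^{-1}},\qquad\abs{\zeta-\zeta^{-1}}=\sqrt{\Delta^2-4}.
\]
The function $G_\lambda(\cdot,y)$ is the decaying solution whose coordinates jump by $(0,-1/k)$ at $y$. For $x>y$ it equals $-1/k$ times the upper right entry of $\Phi(x)\Pi\Phi(y)^{-1}$. We reduce $x$ and $y$ modulo $P$, and use $\norm{\Phi^{-1}}=\norm\Phi$ together with the symmetry of $G_\lambda$. This gives, for all $x,y\in\R$,
\begin{equation}\label{floq}
\abs{G_\lambda(x,y)}\le\frac{e^{\nu P}}k\,\sup_{[0,P]}\norm\Phi^2\,\Big(\frac12+\frac{\norm{M-\frac\Delta2I}}{\sqrt{\Delta^2-4}}\Big)e^{-\nu\abs{x-y}}.
\end{equation}

\section{Diophantine approximation with odd denominators}\label{app_dio}

\begin{lem}\label{count}
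Let $\theta\in\R$ and $a>0$ satisfy $m\abs{m\theta}_\Z\ge a$ for all $m\in\Nodd$. Then
\[
\sum_{m\in\Nodd,\ m\le N}\big(\abs{m\theta}_\Z/a\big)^{-3/4}\le61N\qquad\text{for all }N\ge1.
\]
\end{lem}

\begin{proof}
Note that $a\le\frac12$. We count the odd $m\in[R,2R)$ with $\abs{m\theta-p}\le s$, where $p$ is a nearest integer to $m\theta$. We sort them according to $i=\gcd(m,p)$. Since $m/i$ is odd, we have $a\le(m/i)(s/i)<2Rs/i^2$.

For fixed $i$, the fractions $p/m$ have distinct reduced denominators below $2R/i$, so they are more than $i^2/(4R^2)$ apart. They all lie within $s/R$ of $\theta$. Their number is therefore at most
\[
1+8Rs/i^2\le6Rs/(ai^2).
\]
Summing over $i$ and over $R=1,2,4,\ldots\le N$, we find at most $20Ns/a$ odd $m\le N$ with $\abs{m\theta}_\Z\le s$. The sum in the lemma is thus at most $N+20N\int_1^\infty y^{-4/3}\,dy=61N$.
\end{proof}

The following facts are classical. We include the short argument.

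\begin{lem}\label{odd}
For every irrational $\theta$ there are infinitely many odd $m$ with $m\abs{m\theta}_\Z<\frac12$. For almost every $\theta$ we have $\inf_{m\in\Nodd}m\abs{m\theta}_\Z=0$.
\end{lem}

\begin{proof}
Let $a_n$ be the partial quotients of $\theta$ and $q_n$ the denominators of its convergents. Consecutive $q_n$ are coprime, $q_{n+1}=a_{n+1}q_n+q_{n-1}$, and $q_n\abs{q_n\theta}_\Z<1/a_{n+1}$. Moreover, at least one of any two consecutive denominators satisfies $q\abs{q\theta}_\Z<\frac12$, see \cite{Khinchin}.

If two consecutive denominators are odd infinitely often, the first claim follows. Otherwise the parities eventually alternate. Then $a_{n+1}$ is even whenever $q_n$ is odd and $n$ is large, and the claim follows again. For almost every $\theta$ the sequence $\min\{a_n,a_{n+1}\}$ is unbounded, by the ergodicity of the Gauss map. Since one of $q_{n-1}$ and $q_n$ is odd, this gives the second claim.
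\end{proof}

\end{document}
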